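\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fu{{\mathfrak u}}
\newcommand\cA{{\mathcal A}}
\newcommand\cL{{\mathcal L}}
\newcommand\cU{{\mathcal U}}
\newcommand\hf{{\tfrac12}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The $\omega$-regular unitary dual of $Mp(2n,\bR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

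\begin{abstract}
The unitary representations with strongly regular infinitesimal character were classified by Salamanca-Riba in the 1990s. For the metaplectic group this leaves out the oscillator representation $\omega$. Pantano, Paul and Salamanca-Riba conjectured a classification for all infinitesimal characters at least as regular as that of $\omega$. We prove their conjecture in every rank. More generally, we classify the irreducible unitary $(\fg,K)$-modules of $Mp(2n,\bR)$, genuine or not, whose infinitesimal character satisfies $\lambda_i-\lambda_{i+1}\geq 1$ and $\lambda_n>0$. As a consequence, we determine the genuine Dirac series with regular infinitesimal character, and we count the genuine unitary representations having the infinitesimal character of $\omega$.
\end{abstract}

\maketitle

\section{Introduction}
Vogan and Zuckerman \cite{VZ} showed in the 1980s that the irreducible unitary representations with non-zero $(\fg,K)$-cohomology are $A_\fq(\lambda)$-modules. Salamanca-Riba \cite{Sa} later found that a condition on the infinitesimal character already forces this conclusion. It is enough that the infinitesimal character be \emph{strongly regular}, that is, real and at least as regular as that of the trivial representation.
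\smallskip

For genuine representations of the metaplectic group $Mp(2n,\bR)$, the role of the trivial representation is played by the oscillator representation $\omega$. Its infinitesimal character
$$\rho_\omega=(n-\hf,\dots,\tfrac32,\hf)$$
is regular but not strongly regular. Pantano, Paul and Salamanca-Riba \cite{PPS1} call a real dominant infinitesimal character $\lambda$ \emph{$\omega$-regular} if $\lambda-\rho_\omega$ is dominant, and they proposed a description of the $\omega$-regular unitary dual. For genuine representations, their conjecture reads as follows.
\begin{quote}
\emph{Every genuine irreducible unitary representation of $Mp(2n,\bR)$ with $\omega$-regular infinitesimal character is cohomologically induced, in the good range, from a unitary character of a cover of $\prod_j U(p_j,q_j)$ tensored with a constituent of an oscillator representation of $Mp(2r,\bR)$, for some $r\geq 0$.}
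\end{quote}

The conjecture was proved for $Mp(4,\bR)$ in \cite{PPS1}, by means of Parthasarathy's Dirac inequality and a calculation with intertwining operators. In higher rank, \cite{PPS2} gives non-unitarity results for the Langlands quotients of genuine minimal principal series. The FPP theorem of Davis and Mason-Brown \cite{DMB} holds for covering groups, and shows that a unitary module is cohomologically induced once $\lambda$ exceeds $1$ on some simple coroot. It gives no information at $\lambda=\rho_\omega$, which is the central case. For the related problem of unitary representations of good parity over $p$-adic fields, see \cite{AM,CZ}.
\smallskip

The purpose of this paper is to prove the conjecture for all $n$. In fact, Theorem \ref{thm-main} lists all irreducible unitary modules, genuine or not, whose infinitesimal character satisfies
\begin{equation}\label{eq-R}
\lambda_i-\lambda_{i+1}\geq 1\quad (1\leq i<n),\qquad \lambda_n>0.
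\end{equation}
The $\omega$-regular case is $\lambda_n\geq\hf$. Singular infinitesimal characters are not treated.
\smallskip

The proof studies the Casimir operator on $X\otimes F$, where $X$ is unitary and $F$ is finite-dimensional. Its $\frk$-part is Hermitian and its $\fp$-part is skew-Hermitian, a fact also used by Ciubotaru and Trapa \cite{CT}. In Section \ref{sec-translate} this yields an inequality, similar to the Dirac inequality \cite{P}, for the $K$-types of the translates of $X$ by fundamental weights. The same translations are used in \cite{DMB}, where the argument is Hodge-theoretic; here we must let them reach a wall. If one of these translates is non-zero, then $X$ is cohomologically induced. If they all vanish, the Casimir operator satisfies a quadratic equation, and Section \ref{sec-blocks} identifies $X$ from that equation. Section \ref{sec-main} contains the classification, and Section \ref{sec-dirac} its consequences.

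\subsection{Structure theory of $Mp(2n,\bR)$}
Let $G=Mp(2n,\bR)$ be the connected double cover of $Sp(2n,\bR)$, and let $K$ be the preimage of $U(n)$. Write $\fg_0=\frk_0+\fp_0$ for the Cartan decomposition, and omit the subscript for complexifications. Let $\ft\subset\frk$ be the diagonal Cartan subalgebra, so that $\ft^*=\bC^n$. The roots are
$$\Delta^+(\frk)=\{e_i-e_j\mid i<j\},\qquad \Delta(\fp^{\pm})=\{\pm(e_i+e_j)\mid i\leq j\},$$
and the Weyl group $W$ of $\fg$ consists of the signed permutations. We normalize the invariant form on $\fg$ so that it induces the dot product on $\ft^*$. Put
$$\rho=(n,\dots,2,1),\qquad 2\rho_c=(n-1,n-3,\dots,1-n),\qquad \varpi_k=e_1+\dots+e_k .$$

A $K$-type $E_\mu$ is identified with its highest weight $\mu=(\mu_1\geq\dots\geq\mu_n)$. Either $\mu\in\bZ^n$, or $\mu\in(\bZ+\hf)^n$, in which case $E_\mu$ is \emph{genuine}. The Casimir operator of $\frk$ acts on $E_\mu$ by $C(\mu)=\ip{\mu}{\mu+2\rho_c}$. That of $\fg$ acts by $|\lambda|^2-|\rho|^2$ on a module with real infinitesimal character $\lambda$.

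\subsubsection{Cohomological induction}
Each $z\in\bR^n$ defines a $\theta$-stable parabolic subalgebra $\fq(z)=\fl+\fu$. The roots of $\fl$ are those orthogonal to $z$, and the roots of $\fu$ are those positive on $z$. Let $L\subset G$ be the corresponding Levi subgroup. We write $\cL_{\fq,j}$ for the cohomological induction functors of \cite[Chapter V]{KV}, and put $\cL_\fq=\cL_{\fq,S}$ with $S=\dim(\fu\cap\frk)$.

These functors preserve finite length. If $Z$ has infinitesimal character $\Lambda-\rho(\fu)$, then $\cL_{\fq,j}(Z)$ has infinitesimal character $\Lambda$. For real $\Lambda$, the module $Z$ is \emph{good} if $\ip{\Lambda}{\alpha}>0$ for all $\alpha\in\Delta(\fu)$, and \emph{weakly good} if these numbers are non-negative.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{V2}}]\label{thm-good}
Let $Z$ be an irreducible $(\fl,L\cap K)$-module.
\begin{itemize}
\item[(a)] If $Z$ is weakly good, then $\cL_{\fq,j}(Z)=0$ for $j\neq S$, and $\cL_\fq(Z)$ is irreducible or zero.
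\item[(b)] If $Z$ is good, then $\cL_\fq(Z)$ is irreducible, and it is unitary if and only if $Z$ is unitary.
\end{itemize}
\end{theorem}

We also use \emph{induction in stages} \cite[Chapter XI]{KV}: for $\fq'\subset\fq$ there is a spectral sequence
$$\cL_{\fq,i}\big(\cL_{\fq'\cap\fl,j}(Z)\big)\Longrightarrow\cL_{\fq',i+j}(Z).$$

\subsubsection{Lowest $K$-types}
A $K$-type $\tau$ of a module is \emph{lowest} if it minimizes $|\tau+2\rho_c|$. The following result of Vogan \cite{V1} is stated for groups in the Harish-Chandra class in \cite[Proposition 1.1, Corollary 2.4, Lemma 2.7 and Theorem 2.9]{SV}.

\begin{theorem}\label{thm-LKT}
Let $\tau$ be a lowest $K$-type of an irreducible $(\fg,K)$-module $Y$. Choose a positive system $\Delta^+$, with half sum $\rho^+$, for which $\tau+2\rho_c$ is dominant. Put $d=\tau+2\rho_c-\rho^+$. Let $\lambda_a$ be the $\Delta^+$-dominant weight nearest to $d$, and let $\fq_a=\fq(\lambda_a)=\fl_a+\fu_a$.
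\begin{itemize}
\item[(a)] We have $\ip{\lambda_a-d}{x}\geq0$ for every $\Delta^+$-dominant $x$, with equality for $x=\lambda_a$.
\item[(b)] The module $Y$ is a subquotient of $\cL_{\fq_a}(Y_a)$, for an irreducible module $Y_a$ containing the $(L_a\cap K)$-type of highest weight $\tau-2\rho(\fu_a\cap\fp)$.
\end{itemize}
\end{theorem}

\subsubsection{Translation functors}
Let $X$ be irreducible with real, dominant, regular infinitesimal character $\lambda$. Let $\lambda'\in\lambda+\bZ^n$ be dominant, and let $F$ be the irreducible finite-dimensional module with extreme weight $\lambda'-\lambda$. The \emph{translate} $\psi_\lambda^{\lambda'}X$ is the summand of $X\otimes F$ with generalized infinitesimal character $\lambda'$. If $\lambda$ satisfies \eqref{eq-R} and $k<n$, then $\lambda-\varpi_k$ is dominant, and we put
$$\psi_k=\psi_\lambda^{\lambda-\varpi_k}.$$

We need the following standard facts. Parts (a) and (b) concern only $\fg$-modules; see \cite{BB,BG} and \cite[Chapter VII]{KV}. Part (c) is a case of \cite[Theorem 7.237]{KV}.

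\begin{theorem}\label{thm-translation}
\leavevmode
\begin{itemize}
\item[(a)] The module $\psi_\lambda^{\lambda'}X$ is irreducible or zero. If it is non-zero, it determines $X$ among the irreducible modules with infinitesimal character $\lambda$.
\item[(b)] For fixed $X$, the vanishing of $\psi_\lambda^{\lambda'}X$ depends only on the stabilizer of $\lambda'$ in $W$. The translate is non-zero if $\lambda'$ is regular.
\item[(c)] Let $\fq=\fq(w\varpi_k)$ with $w\in W$, and let $Z$ be an irreducible $(\fl,L\cap K)$-module with infinitesimal character $w\lambda-\rho(\fu)$. Then $\psi_k\cL_\fq(Z)\cong\cL_\fq(Z\otimes\bC_{-w\varpi_k})$.
\end{itemize}
\end{theorem}

\subsection{Unitary representations of $Mp(2n,\bR)$}
\subsubsection{Building blocks}\label{sec-list}
The following irreducible unitary modules $\pi_u$ of $Mp(2r,\bR)$, $r\geq1$, will be called \textbf{building blocks}. Each has an infinitesimal character of the form $\cU=(c+r-1,\dots,c+1,c)$.
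\begin{itemize}
\item[(i)] The trivial representation, with $c=1$.
\item[(ii)] The four \emph{oscillator modules} $\omega^{\pm}_{\rm even}$, $\omega^{\pm}_{\rm odd}$, with $c=\hf$.
\item[(iii)] For $r=1$, the complementary series $J(m,c)$ with $K$-types $m+2\bZ$, where $m\in\{0,\pm\hf\}$ and $0<c<1-|m|$ (see \cite{Pu}).
\end{itemize}
In (ii), $\omega^+_{\rm even}$ and $\omega^+_{\rm odd}$ are the irreducible modules in which $\fp^-$ kills the $K$-type $(\hf,\dots,\hf)$, respectively $(\frac32,\hf,\dots,\hf)$. Their other $K$-types are obtained by adding positive integer multiples of $2e_1$. The modules $\omega^-_{\rm even}$ and $\omega^-_{\rm odd}$ are their contragredients.

\subsubsection{Chains}
We record the inducing data by chains, adapting a notation of \cite{DW}. A \textbf{chain}
$$\cA=[a,a-1,\dots,b]_{p,q}$$
is a sequence in $\hf\bZ$ decreasing in steps of one, together with integers $p,q\geq0$ whose sum is its length.

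\begin{definition}\label{def-datum}
A \textbf{datum} for $Mp(2n,\bR)$ consists of chains $\cA_j=[a_j,\dots,b_j]_{p_j,q_j}$, for $1\leq j\leq t$, and a building block $\pi_u$ of $Mp(2r,\bR)$, where $r=n-\sum_j(p_j+q_j)$. We allow $t=0$. We also allow $r=0$, in which case $\pi_u$ is absent. We require that:
\begin{itemize}
\item the concatenation $\lambda=(\cA_1,\dots,\cA_t,\cU)$ satisfies \eqref{eq-R};
\item the numbers $a_j$ and the entries of the $K$-types of $\pi_u$ are all congruent modulo $\bZ$.
\end{itemize}
\end{definition}

Given a datum, let $\fq=\fq(z)$ with
$$z=\big(t^{\,p_1},(t-1)^{p_2},\dots,1^{p_t},\,0^{r},\,(-1)^{q_t},\dots,(-t)^{q_1}\big),$$
where exponents indicate repetition. Then $L$ is the preimage of $\prod_jU(p_j,q_j)\times Sp(2r,\bR)$. Let $\det_j$ be the determinant of $U(p_j,q_j)$, whose differential is $+1$ on the $p_j$ coordinates and $-1$ on the $q_j$ coordinates. The preimage of $U(p_j,q_j)$ is the double cover on which $\det_j^{1/2}$ is defined. Put $n_j=n-\sum_{i<j}(p_i+q_i)$ and
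\begin{equation}\label{eq-module}
X(\cA_1,\dots,\cA_t;\pi_u)=\cL_\fq\Big(\bigotimes_{j=1}^t{\det}_j^{\,a_j-n_j}\otimes\pi_u\Big).
\end{equation}
The congruence condition says exactly that the inducing module is defined on $L$. This module is unitary and good. By Theorem \ref{thm-good}, the module \eqref{eq-module} is irreducible and unitary, with infinitesimal character $\lambda$.

For the unitary groups we shall use Salamanca-Riba's theorem in the following form.

\begin{theorem}[\cite{Sa}]\label{thm-Sa}
Let $Z$ be an irreducible unitary module of $U(p,q)$ whose infinitesimal character has real coordinates differing pairwise by at least $1$. Then $Z$ is cohomologically induced in the good range from a unitary character of a Levi subgroup $\prod_jU(p_j,q_j)$.
\end{theorem}

After a twist by $\det^{1/2}$, the same statement holds for the double cover above.

\section{Translates of Unitary Modules}\label{sec-translate}
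In this section we show that a unitary module with a non-zero translate $\psi_kX$ is cohomologically induced.

Let $X$ be an irreducible unitary $(\fg,K)$-module, and let $F$ be a finite-dimensional $\fg$-module. For dual bases $\{x_i\}$ and $\{x^i\}$ of $\fg$ adapted to $\fg=\frk+\fp$, consider the operator
$$\Phi=\sum_i x_i\otimes x^i=\Phi_\frk+\Phi_\fp\qquad\text{on }X\otimes F.$$
Thus $2\Phi$ is the Casimir operator of $X\otimes F$ minus those of the two factors. The same holds for $2\Phi_\frk$ and the Casimir operator of $\frk$.

Give $F$ an inner product invariant under $\frk_0+\sqrt{-1}\,\fp_0$. All of $\fg_0$ acts on $X$ by skew-Hermitian operators. On $F$, the elements of $\frk_0$ are skew-Hermitian and those of $\fp_0$ are Hermitian. Hence, for the positive definite product form on $X\otimes F$,
\begin{equation}\label{eq-adjoint}
\Phi_\frk^*=\Phi_\frk,\qquad \Phi_\fp^*=-\Phi_\fp .
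\end{equation}

For $v\in\bR^n$, let $|v|_{(k)}$ be the sum of the $k$ largest of the numbers $|v_1|,\dots,|v_n|$.

\begin{proposition}\label{prop-ineq}
Let $X$ be irreducible and unitary with real infinitesimal character $\lambda$, and let $F$ be irreducible with highest weight $\varpi_k$. Suppose that $Y\subset X\otimes F$ is a submodule with infinitesimal character $\lambda'=\lambda-\varpi_k$. Then every $K$-type $\tau$ of $Y$ satisfies
\begin{equation}\label{eq-ineq}
|\tau+2\rho_c|_{(k)}\ \geq\ \ip{\lambda'+\rho}{\varpi_k}.
\end{equation}
\end{proposition}

\begin{proof}
Since $|\varpi_k|^2=k$, the operator $\Phi$ acts on $Y$ by the scalar
$$\hf\big(|\lambda'|^2-|\lambda|^2-\ip{\varpi_k}{\varpi_k+2\rho}\big)=-\ip{\lambda'+\rho}{\varpi_k}-k.$$
Let $y\in Y$ be a unit vector of type $\tau$. Taking the real part of $(\Phi y,y)$ and using \eqref{eq-adjoint}, we get
\begin{equation}\label{eq-real}
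(\Phi_\frk y,y)=-\ip{\lambda'+\rho}{\varpi_k}-k .
\end{equation}

Write $X\otimes F$ as an orthogonal sum of $K$-modules $E_\mu\otimes E_\sigma$. On the $\tau$-isotypic part of such a summand, $\Phi_\frk$ acts by $\hf(C(\tau)-C(\mu)-C(\sigma))$. Suppose this part is non-zero, and write $E_\sigma^*=E_\xi$. Then $E_\mu$ occurs in $E_\tau\otimes E_\xi$, so $C(\mu)\leq C(\tau+\xi)$. Also $C(\sigma)=C(\xi)$. The eigenvalue is therefore at least
$$\hf\big(C(\tau)-C(\tau+\xi)-C(\xi)\big)=-\ip{\tau+2\rho_c}{\xi}-|\xi|^2 .$$
Now $\xi$ is a weight of $F^*\cong F\subset\bigwedge^k\bC^{2n}$. So it has at most $k$ non-zero entries, each equal to $\pm1$. It follows that $(\Phi_\frk y,y)\geq-|\tau+2\rho_c|_{(k)}-k$. Comparing with \eqref{eq-real} gives \eqref{eq-ineq}.
\end{proof}

The next proposition shows that \eqref{eq-ineq} can hold only for induced modules. It does not assume unitarity.

\begin{proposition}\label{prop-induced}
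Let $Y$ be an irreducible $(\fg,K)$-module with real infinitesimal character $\lambda'=(\lambda'_1\geq\dots\geq\lambda'_n>0)$, in which no value occurs three times. Let $1\leq k\leq n$, and suppose that all $K$-types of $Y$ satisfy \eqref{eq-ineq}. Then there is $w\in W$ such that
$$Y\cong\cL_\fq(Z'),\qquad \fq=\fq(w\varpi_k),$$
where $Z'$ is irreducible with infinitesimal character $w\lambda'-\rho(\fu)$.
\end{proposition}

\begin{proof}
Let $\tau$ be a lowest $K$-type of $Y$, and put $v=\tau+2\rho_c$. We use the notation of Theorem \ref{thm-LKT}. Let $\epsilon_1,\dots,\epsilon_n$ be the signed permutation of $e_1,\dots,e_n$ for which the simple roots of $\Delta^+$ are $\epsilon_j-\epsilon_{j+1}$ and $2\epsilon_n$. In this proof, coordinates of $d$, $\lambda_a$ and $\Lambda$ refer to this basis. Put $z_j=\epsilon_1+\dots+\epsilon_j$. Since $v$ is $\Delta^+$-dominant, \eqref{eq-ineq} says that
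\begin{equation}\label{eq-d}
\ip{d}{z_k}\geq\ip{\lambda'}{\varpi_k}.
\end{equation}

Write $\lambda_a=\sum h_j\epsilon_j$ with $h_1\geq\dots\geq h_n\geq h_{n+1}:=0$. Put $s_j=\ip{\lambda_a-d}{z_j}$ and $s_0=0$. As $\lambda_a=\sum(h_j-h_{j+1})z_j$, Theorem \ref{thm-LKT}(a) gives
\begin{equation}\label{eq-s}
s_j\geq0\ \text{ for all }j,\qquad s_j=0\ \text{ if }h_j>h_{j+1}.
\end{equation}

Let $\Lambda-\rho(\fu_a)$ be the infinitesimal character of $Y_a$. Then $\Lambda\in W\lambda'$, and we may take $\Lambda$ dominant for $\Delta^+\cap\Delta(\fl_a)$. The module $Y_a$ contains the weight
$$\tau_a=\tau-2\rho(\fu_a\cap\fp)=v-2\rho(\fl_a\cap\frk)-2\rho(\fu_a).$$
If $h_j>h_{j+1}$, then $z_j$ is orthogonal to the roots of $\fl_a$. In that case the action of the center of $\fl_a$ on $Y_a$ shows that
\begin{equation}\label{eq-center}
\ip{\Lambda}{z_j}=\ip{\tau_a+\rho(\fu_a)}{z_j}=\ip{d}{z_j}=\ip{\lambda_a}{z_j}.
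\end{equation}

Let $I=\{j\leq n\mid h_j=h_k\}$. If $h_k>0$, the coordinates $\Lambda_j$ for $j\in I$ are weakly decreasing, and their mean is $h_k$ by \eqref{eq-center}. If $h_k=0$, they are all positive, because $\Lambda$ is dominant for $\fl_a$ and has no zero coordinate. In both cases $\ip{\Lambda}{z_k}\geq\ip{\lambda_a}{z_k}$, and in the second case the inequality is strict. Using $\Lambda\in W\lambda'$ and \eqref{eq-d}, we obtain
$$\ip{\lambda'}{\varpi_k}\ \geq\ \ip{\Lambda}{z_k}\ \geq\ \ip{\lambda_a}{z_k}\ =\ \ip{d}{z_k}+s_k\ \geq\ \ip{\lambda'}{\varpi_k}+s_k .$$
Thus $s_k=0$, equality holds throughout, and $h_k>0$. Equality in the first step means that $\Lambda_1,\dots,\Lambda_k$ is a permutation of $\lambda'_1,\dots,\lambda'_k$. So there is $w\in W$ with
$$\Lambda=w\lambda',\qquad z_k=w\varpi_k .$$

Put $\fq=\fq(z_k)$. We \emph{claim} that $Y$ is a subquotient of $\cL_{\fq_b}(Y_b)$, for some $\theta$-stable parabolic subalgebra $\fq_b\subset\fq$ and some irreducible $Y_b$ with infinitesimal character $\Lambda-\rho(\fu_b)$. If $k=\max I$, then $\fq_a\subset\fq$, and we take $\fq_b=\fq_a$ and $Y_b=Y_a$.

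Suppose that $k<\max I$. Then a proper initial part of the decreasing sequence $(\Lambda_j)_{j\in I}$ has the same mean as the whole sequence, so the sequence is constant. The assumption on $\lambda'$ forces $I=\{k,k+1\}$. By \eqref{eq-s} we have $s_{k-1}=s_k=s_{k+1}=0$, whence $d_k=d_{k+1}$. For $\alpha=\epsilon_k-\epsilon_{k+1}$ this gives
$$\ip{\Lambda}{\alpha}=0,\qquad \ip{v}{\alpha}=1,\qquad \ip{\tau_a}{\alpha}=1 .$$
Every compact root $\beta$ has $|\ip{v}{\beta}|\geq2$, so $\alpha$ is non-compact.

The roots $\pm\alpha$ generate a simple factor $\mathfrak{sl}_2$ of $\fl_a$. The corresponding tensor factor of $Y_a$ is irreducible, has infinitesimal character $0$, and contains the weight $1$. It is therefore the irreducible Verma module of lowest weight $1$, a limit of discrete series. Let $\fl_b\supset\ft$ be the Levi subalgebra with roots $\Delta(\fl_a)\setminus\{\pm\alpha\}$. We have shown that $Y_a$ is cohomologically induced, in degree zero, from an irreducible $\fl_b$-module $Y_b$ by means of $\fl_b+\fg_\alpha$. The infinitesimal character of $Y_b$ is $\Lambda-\rho(\fu_a)-\alpha/2$. Since $\fq_b=\fl_b+\fg_\alpha+\fu_a$ lies in $\fq$, the claim follows by induction in stages.

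Finally, apply induction in stages to $\fq_b\subset\fq$, together with the long exact sequences. We find that $Y$ is a subquotient of $\cL_{\fq,i}(Z')$, for some $i$ and some irreducible subquotient $Z'$ of a module $\cL_{\fq_b\cap\fl,j}(Y_b)$. The infinitesimal character of $Z'$ is $w\lambda'-\rho(\fu)$, so $Z'$ is weakly good. Theorem \ref{thm-good}(a) now gives $Y\cong\cL_\fq(Z')$.
\end{proof}

\begin{theorem}\label{thm-reduction}
Let $X$ be irreducible and unitary, with infinitesimal character $\lambda$ satisfying \eqref{eq-R}. Suppose that $\psi_kX\neq0$ for some $k<n$. Then, for some $w\in W$,
\begin{equation}\label{eq-reduction}
X\cong\cL_\fq(Z),\qquad \fq=\fq(w\varpi_k),
\end{equation}
where $Z$ is irreducible and unitary with infinitesimal character $w\lambda-\rho(\fu)$.
\end{theorem}

\begin{proof}
The module $Y=\psi_kX$ is irreducible by Theorem \ref{thm-translation}(a). The coordinates of $\lambda'=\lambda-\varpi_k$ are positive, and only $\lambda'_k$ and $\lambda'_{k+1}$ can coincide. Propositions \ref{prop-ineq} and \ref{prop-induced} give $Y\cong\cL_\fq(Z')$.

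Put $Z=Z'\otimes\bC_{w\varpi_k}$. This module is good, so $\cL_\fq(Z)$ is irreducible. By Theorem \ref{thm-translation}(c) we have $\psi_k\cL_\fq(Z)\cong Y$. Hence $X\cong\cL_\fq(Z)$ by Theorem \ref{thm-translation}(a), and $Z$ is unitary by Theorem \ref{thm-good}(b).
\end{proof}

\section{Unitary Modules with Vanishing Translates}\label{sec-blocks}
Throughout this section, $X$ is irreducible and unitary, its infinitesimal character $\lambda$ satisfies \eqref{eq-R}, and
\begin{equation}\label{eq-vanish}
\psi_kX=0\qquad\text{for all }1\leq k<n .
\end{equation}
By Theorem \ref{thm-translation}(b), each $\lambda-\varpi_k$ with $k<n$ is singular. So
$$\lambda=(c+n-1,\dots,c+1,c)\qquad\text{with }c>0 .$$
We take $F$ to be the standard representation $V=\bC^{2n}$. As a $K$-module it is $V_+\oplus V_-$, where $V_\pm$ has weights $\pm e_1,\dots,\pm e_n$.

\begin{lemma}\label{lem-quadratic}
On $X\otimes V$ one has $(\Phi+1-c)(\Phi+n+c)=0$.
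\end{lemma}

\begin{proof}
By Kostant's theorem \cite[Theorem 5.1]{Ko}, the generalized infinitesimal characters in $X\otimes V$ are among the $\lambda\pm e_i$, and
$$\prod_{i=1}^n(\Phi+n-\lambda_i)(\Phi+n+\lambda_i)=0 .$$
Here the root $\pm\lambda_i-n$ corresponds to $\lambda\pm e_i$. These $2n$ roots are distinct. So $\Phi$ is diagonalizable, and its eigenspaces are the components with infinitesimal characters $\lambda\pm e_i$.

For $k<n$, the weights $\lambda-e_k$ and $\lambda+e_{k+1}$ are dominant and have the same stabilizer as $\lambda-\varpi_k$. Their components vanish by \eqref{eq-vanish} and Theorem \ref{thm-translation}(b). Only $\lambda+e_1$ and $\lambda-e_n$ remain, with eigenvalues $c-1$ and $-c-n$.
\end{proof}

For a $K$-type $\mu$, put
\begin{align*}
P_i(\mu)&=(\mu_i-i+2-c)(\mu_i-i+1+n+c),\\
N_i(\mu)&=(\mu_i-i-c)(\mu_i-i-1+n+c).
\end{align*}
These numbers play the role of the transition coefficients of a degenerate principal series (see \cite{Sah,LZ}). We do not assume that $X$ occurs in such a series.

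\begin{lemma}\label{lem-transition}
Let $\mu$ be a $K$-type of $X$, with isotypic component $X_\mu$.
\begin{itemize}
\item[(a)] If $\mu+e_i$ is $\Delta^+(\frk)$-dominant, then $P_i(\mu)\geq0$. If moreover $P_i(\mu)>0$, then $\mu+2e_i$ is a $K$-type of $X$. If $P_i(\mu)=0$ for all such $i$, then $\fp^+X_\mu=0$.
\item[(b)] If $\mu-e_i$ is $\Delta^+(\frk)$-dominant, then $N_i(\mu)\geq0$. If moreover $N_i(\mu)>0$, then $\mu-2e_i$ is a $K$-type of $X$. If $N_i(\mu)=0$ for all such $i$, then $\fp^-X_\mu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\Phi_\frk$ preserves $X\otimes V_+$ and $X\otimes V_-$, while $\Phi_\fp$ exchanges them. By \eqref{eq-adjoint}, Lemma \ref{lem-quadratic} therefore splits into the two identities
\begin{align}
(\Phi_\frk+1-c)(\Phi_\frk+n+c)&=\Phi_\fp^*\Phi_\fp,\label{eq-even}\\
\Phi_\frk\Phi_\fp+\Phi_\fp\Phi_\frk&=-(n+1)\Phi_\fp .\label{eq-odd}
\end{align}
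The space $X_\mu\otimes V_\pm$ is the sum of non-zero isotypic components $X(\mu,\pm i)$ of type $\mu\pm e_i$, one for each dominant $\mu\pm e_i$. From the formula for $C(\mu)$, the operator $\Phi_\frk$ acts
$$\text{on }X(\mu,+i)\text{ by }\mu_i-i+1,\qquad\text{on }X(\mu,-i)\text{ by }-(\mu_i-i)-n .$$
By \eqref{eq-even}, $\Phi_\fp^*\Phi_\fp$ acts on these two spaces by $P_i(\mu)$ and $N_i(\mu)$. Hence these numbers are non-negative.

Suppose that $P_i(\mu)>0$, and put $\tau=\mu+e_i$. Then $\Phi_\fp X(\mu,+i)$ is a non-zero subspace of type $\tau$ in $X\otimes V_-$. So it projects non-trivially to some $X(\tau+e_j,-j)$. By \eqref{eq-odd},
$$(\tau_i-i)-(\tau_j+1-j)-n=-(n+1),$$
that is, $\tau_i-i=\tau_j-j$. Since $\tau$ is dominant, $j=i$. Hence $\mu+2e_i$ occurs in $X$.

If all the $P_i(\mu)$ in question vanish, then $\Phi_\fp(X_\mu\otimes V_+)=0$. On $X\otimes V_+$ we have $\Phi_\fp=\sum_\beta x_\beta\otimes x_{-\beta}$, where $\{x_\beta\}$ and $\{x_{-\beta}\}$ are dual bases of $\fp^+$ and $\fp^-$. The maps $x_{-\beta}\colon V_+\to V_-$ are linearly independent, so $\fp^+X_\mu=0$. This proves (a). Part (b) follows in the same way with $V_+$ and $V_-$ exchanged.
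\end{proof}

\begin{theorem}\label{thm-blocks}
Under the assumption \eqref{eq-vanish}, either $X$ is a building block, or $X$ has the form \eqref{eq-reduction} with $k=n$.
\end{theorem}

\begin{proof}
Let $\mu$ be a $K$-type of $X$. A \emph{run} of $\mu$ is a maximal interval $[i,j]$ on which $\mu$ takes a constant value $m$. For such a run, $\mu+e_i$ and $\mu-e_j$ are dominant, so $P_i(\mu)\geq0$ and $N_j(\mu)\geq0$. Hence every run is of one of the following kinds:
\begin{align*}
&\text{\emph{high}:}&& m\geq c+j;\\
&\text{\emph{low}:}&& m\leq -c-(n+1-i);\\
&\text{\emph{middle}:}&& c-1+(i-1)\leq m\leq 1-c-(n-j).
\end{align*}
For a middle run we have $(i-1)+(n-j)\leq2-2c<2$. As $m\in\hf\bZ$ and $c>0$, there are only three possibilities:
\begin{equation}\label{eq-middle}
\begin{aligned}
&[i,j]=[1,n],&& m\in\{0,\pm\hf\},&& c\leq1-|m|;\\
&[i,j]=[2,n],&& m=\hf,&& c\leq\hf;\\
&[i,j]=[1,n-1],&& m=-\hf,&& c\leq\hf .
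\end{aligned}
\end{equation}
Conversely, a run with $m\in\{0,\pm\hf\}$ is neither high nor low, so it must appear in \eqref{eq-middle}.
\smallskip

\emph{Case I: no $K$-type of $X$ has a middle run.} Let $\mu$ be a $K$-type with $p$ positive and $q=n-p$ negative entries. The positive entries are at least $c+p$, and the negative ones are at most $-c-q$. Pairing $\mu+2\rho_c$ with $(1^p,(-1)^q)$ gives
$$|\mu+2\rho_c|_{(n)}\ \geq\ p(c+p)+q(c+q)+2pq=nc+n^2=\ip{\lambda+\rho}{\varpi_n}.$$
So Proposition \ref{prop-induced} applies to $Y=X$, with $\lambda'=\lambda$ and $k=n$. The inducing module is good, and hence unitary by Theorem \ref{thm-good}(b).
\smallskip

\emph{Case II: there is a middle run, and $n=1$.} Then $X$ contains a weight $m$ with $|m|\leq1-c$. An irreducible module of $Mp(2,\bR)$ is determined by its infinitesimal character and one of its weights. If $|m|<1-c$, then $X=J(m,c)$. If $|m|=1-c$, then $X$ is trivial or $\omega^\pm_{\rm even}$.
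\smallskip

\emph{Case III: there is a middle run of value $m$, and $n\geq2$.} Suppose first that $m=0$. By \eqref{eq-middle}, the $K$-type $0$ occurs in $X$, and $(2,0,\dots,0)$ does not. Lemma \ref{lem-transition} gives $P_1(0)=(1-c)(n+c)=0$. So $c=1$, and then $N_n(0)=0$ as well. Thus $\fp$ kills the trivial $K$-type, and $X$ is trivial.

Suppose next that $m=\hf$. By \eqref{eq-middle} we have $c\leq\hf$, and every $K$-type of $X$ with an entry $\hf$ has the form
\begin{equation}\label{eq-hook}
\mu=(\mu_1,\hf,\dots,\hf).
\end{equation}
Choose such a $K$-type with $\mu_1$ minimal, and note that $N_n(\mu)=(\hf-n-c)(c-\hf)$.
\begin{itemize}
\item If $\mu_1=\hf$, then $\mu-2e_n$ has an entry $\hf$ but is not of the form \eqref{eq-hook}. So it does not occur in $X$. Hence $N_n(\mu)=0$ and $c=\hf$.
\item If $\mu_1\geq\frac32$, then $\mu-e_1$ is dominant, while $\mu-2e_1$ is not a $K$-type of $X$. Hence $N_1(\mu)=(\mu_1-1-c)(\mu_1-2+n+c)=0$. This forces $\mu_1=\frac32$ and $c=\hf$, so $N_n(\mu)=0$ too.
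\end{itemize}
In both cases $\fp^-X_\mu=0$ by Lemma \ref{lem-transition}(b). Therefore $X$ is $\omega^+_{\rm even}$ or $\omega^+_{\rm odd}$.

If $m=-\hf$, we apply the previous argument to the contragredient of $X$, which is unitary and also satisfies \eqref{eq-vanish}. Then $X$ is $\omega^-_{\rm even}$ or $\omega^-_{\rm odd}$.
\end{proof}

\section{Classification of the Unitary Modules}\label{sec-main}
We can now state and prove the main theorem.

\begin{theorem}\label{thm-main}
Let $X$ be an irreducible $(\fg,K)$-module of $Mp(2n,\bR)$ with infinitesimal character $\lambda$, and suppose that ${\rm Re}\,\lambda$ satisfies \eqref{eq-R}. Then $X$ is unitary if and only if
$$X\cong X(\cA_1,\dots,\cA_t;\pi_u)$$
for some datum as in Definition \ref{def-datum}.
\end{theorem}

\begin{example}\label{eg-main}
Take $n=5$ and $\lambda=(\frac{11}2,\frac92,\frac72,\frac32,\frac12)$. One datum with this infinitesimal character is
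$$[\tfrac{11}2,\tfrac92]_{1,1},\qquad[\tfrac72]_{1,0},\qquad \pi_u=\omega^+_{\rm odd}\ \text{ of }Mp(4,\bR).$$
Here $\fq=\fq(2,1,0,0,-2)$, and the module is $\cL_\fq(\det_1^{1/2}\otimes\det_2^{1/2}\otimes\,\omega^+_{\rm odd})$. By contrast, there is no datum for $\lambda=(c+n-1,\dots,c)$ when $n\geq2$, $c>0$ and $c\notin\hf\bZ$. So no unitary module has such an infinitesimal character.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We saw after \eqref{eq-module} that the modules attached to data are unitary. Conversely, let $X$ be unitary. Then $X$ is isomorphic to its Hermitian dual, so $(\bar\lambda_1,\dots,\bar\lambda_n)=w\lambda$ for some $w\in W$. This $w$ fixes the regular weight ${\rm Re}\,\lambda$. Hence $w=1$ and $\lambda$ is real.

We argue by induction on $n$. If $X$ is a building block, we take $t=0$. Otherwise, Theorems \ref{thm-reduction} and \ref{thm-blocks} show that $X$ has the form \eqref{eq-reduction} for some $1\leq k\leq n$. After conjugation by $K$, we may assume that $w\varpi_k=(1^p,0^{n-k},(-1)^q)$. Then $L$ is the preimage of $U(p,q)\times Sp(2n-2k,\bR)$. So $Z=Z_1\boxtimes Z_2$, where $Z_1$ and $Z_2$ are irreducible unitary modules of the double cover of $U(p,q)$ and of $Mp(2n-2k,\bR)$. The factor $Z_2$ is absent if $k=n$.

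The infinitesimal character of $Z_1$ differs from $(\lambda_1,\dots,\lambda_k)$ by a constant vector. By Theorem \ref{thm-Sa}, $Z_1$ is induced in the good range from a unitary character of the cover of some $\prod_{j\leq s}U(p_j,q_j)$. As the range is good, the factors cut $(\lambda_1,\dots,\lambda_k)$ into consecutive chains $\cA_1,\dots,\cA_s$ of signatures $(p_j,q_j)$.

The infinitesimal character of $Z_2$ is $(\lambda_{k+1},\dots,\lambda_n)$, which satisfies \eqref{eq-R}. By the induction hypothesis, $Z_2\cong X(\cA_{s+1},\dots,\cA_t;\pi_u)$.

By induction in stages and Theorem \ref{thm-good}(a), $X$ is induced from the tensor product of $\pi_u$ with a character, by means of the parabolic subalgebra attached to $\cA_1,\dots,\cA_t$. The exponents of the character are determined by $\lambda$, and they are those of \eqref{eq-module}. The congruence condition holds because the inducing module is defined on the Levi subgroup. Hence $X\cong X(\cA_1,\dots,\cA_t;\pi_u)$.
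\end{proof}

Imposing $\lambda_n\geq\hf$ excludes the genuine complementary series, and we obtain the following.

\begin{corollary}\label{cor-PPS}
The irreducible unitary modules of $Mp(2n,\bR)$ with $\omega$-regular infinitesimal character are the following modules $X(\cA_1,\dots,\cA_t;\pi_u)$.
\begin{itemize}
\item[(a)] Genuine modules: the chains lie in $\bZ+\hf$, and $\pi_u$ is absent or an oscillator module.
\item[(b)] Non-genuine modules: the chains lie in $\bZ$, and $\pi_u$ is absent, trivial, or $J(0,c)$ with $\hf\leq c<1$.
\end{itemize}
In particular, the conjecture of Pantano, Paul and Salamanca-Riba stated in the introduction holds for every $n$.
\end{corollary}

\section{Dirac Cohomology and Counting}\label{sec-dirac}
In this section $X=X(\cA_1,\dots,\cA_t;\pi_u)$ is as in Corollary \ref{cor-PPS}(a). Let $\mu_u$ be the lowest $K$-type of $\pi_u$. Write $p_{\leq j}=p_1+\dots+p_j$ and $q_{\leq j}=q_1+\dots+q_j$, and put
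$$x_j=a_j+1+p_{\leq j-1}-q_{\leq j},\qquad y_j=a_j+1+q_{\leq j-1}-p_{\leq j}.$$

\begin{proposition}\label{prop-LKT}
The module $X$ has the unique lowest $K$-type
\begin{equation}\label{eq-LKT}
\mu=\Big(x_1^{\,p_1},\dots,x_t^{\,p_t},\ \mu_u+(p_{\leq t}-q_{\leq t})(1,\dots,1),\ (-y_t)^{q_t},\dots,(-y_1)^{q_1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be the differential of the character in \eqref{eq-module}. Counting roots shows that \eqref{eq-LKT} equals $\chi+\mu_u+2\rho(\fu\cap\fp)$. We have $a_j-a_{j+1}\geq p_j+q_j$ and $b_t\geq r+\hf$. It follows that the sequence formed by $x_1,\dots,x_t$, the $r$ middle entries of $\mu$, and $-y_t,\dots,-y_1$ is weakly decreasing. So $\mu$ is dominant, and it occurs in the bottom layer of $X$ \cite[Corollary 5.72 and Theorem 5.80]{KV}.

By the Blattner formula \cite[Chapter V]{KV}, every $K$-type of $X$ is $\mu+\delta$, where $\delta$ is a sum of roots of three kinds: positive compact roots, roots of $\fu\cap\fp$, and the long root by which the $K$-types of $\pi_u$ increase. It suffices to check that each of these has non-negative inner product with $v=\mu+2\rho_c$, since then $|v+\delta|>|v|$ for $\delta\neq0$.

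This is clear for the compact roots. For the others, write $v=\chi+2\rho(\fu)+\mu_u+2\rho(\fl\cap\frk)$. On the coordinates of $U(p_j,q_j)$, the entries of $v$ have the same signs as those of $z$, and their absolute values lie in $[\,b_j+n_{j+1}+1,\ a_j+n_j\,]$. On the $r$ middle coordinates their absolute values are at most $r+\hf$. These ranges are disjoint and decreasing, so $v$ is positive on $\Delta(\fu)$. Finally, the middle part of $v$ is $\mu_u+(r-1,r-3,\dots,1-r)$, which is positive on the long root in question.
\end{proof}

Let ${\rm Spin}$ be the spinor module of the Clifford algebra of $\fp$. The Dirac cohomology of a unitary module $Y$ with real infinitesimal character $\lambda$ is the sum of the $\frk$-types $\gamma$ of $Y\otimes{\rm Spin}$ with $|\gamma+\rho_c|=|\lambda|$. Every $\frk$-type $\gamma$ in the Dirac cohomology of an irreducible module has $\gamma+\rho_c$ conjugate to the infinitesimal character \cite{HP}. The $K$-types of $Y$ that contribute are its \emph{spin lowest $K$-types}. As in \cite{DW}, we detect them through PRV components \cite{PRV}: if $\sigma$ is the lowest weight of a $\frk$-type $E$, then the dominant conjugate of $\mu+\sigma$ occurs in $E_\mu\otimes E$.

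\begin{theorem}\label{thm-dirac}
For a genuine irreducible unitary module of $Mp(2n,\bR)$, the following are equivalent:
\begin{itemize}
\item[(a)] it has regular infinitesimal character and non-zero Dirac cohomology;
\item[(b)] its infinitesimal character is $\omega$-regular;
\item[(c)] it is one of the modules of Corollary \ref{cor-PPS}(a).
\end{itemize}
In this case \eqref{eq-LKT} is a spin lowest $K$-type.
\end{theorem}

\begin{proof}
The weights of ${\rm Spin}$ lie in $\rho-\rho_c+\bZ^n$. So under (a) the infinitesimal character lies in $(\bZ+\hf)^n$, and being regular, it is $\omega$-regular. That (b) implies (c) is Corollary \ref{cor-PPS}.

Assume (c). For each factor $U(p_j,q_j)$, choose a positive system containing its positive compact roots, and let $\sigma_j$ be the half sum of its positive non-compact roots. Let $\sigma_u$ be the weight equal to $\mp\frac{r+1}2$ on the $r$ middle coordinates and zero elsewhere, the sign being opposite to that in $\pi_u=\omega^\pm$. Put
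$$\sigma=-\rho(\fu\cap\fp)+\sigma_1+\dots+\sigma_t+\sigma_u .$$
The lowest weights of the $\frk$-types of ${\rm Spin}$ are the negatives of the half sums of non-compact roots in positive systems containing $\Delta^+(\frk)$. The longest Weyl group element of $\prod_jU(p_j)\times U(q_j)$ carries $\sigma$ to such a weight, and it fixes $\mu$. Hence the dominant conjugate of $\mu+\sigma$ occurs in $E_\mu\otimes{\rm Spin}$.

Now
$$\mu+\sigma+\rho_c=\chi+\rho(\fu)+\rho(\fl\cap\frk)+\sigma_1+\dots+\sigma_t+\mu_u+\sigma_u .$$
On the coordinates of $U(p_j,q_j)$, this consists of the entries of $\cA_j$ with the signs of $z$. For $\pi_u=\omega^+_{\rm even}$ its middle part is $(-\hf,-\frac32,\dots,\hf-r)$. For $\omega^+_{\rm odd}$ the first of these entries becomes $\hf$. For $\omega^-$ the middle part is negated and reversed. So $\mu+\sigma+\rho_c$ is strictly decreasing and lies in $W\lambda$. Thus $\mu+\sigma$ is dominant and occurs in the Dirac cohomology.
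\end{proof}

In Example \ref{eg-main}, we have $\mu=(\frac{11}2,\frac92,\frac52,\frac32,-\frac{11}2)$, and we may take $\sigma=(-2,-2,-2,-2,3)$. Then $\mu+\sigma+\rho_c=(\frac{11}2,\frac72,\frac12,-\frac32,-\frac92)$, which is conjugate to $\lambda$.

\begin{corollary}\label{cor-count}
Let $S_n$ be the number of genuine irreducible unitary representations of $Mp(2n,\bR)$ with infinitesimal character $\rho_\omega$, and put $S_0=1$. Then
$$\sum_{n\geq0}S_nx^n=\frac{1+x^2-2x^3}{1-4x+4x^2-2x^3}=1+4x+13x^2+36x^3+100x^4+282x^5+\cdots .$$
\end{corollary}

\begin{proof}
Call a datum \emph{reduced} if each chain has $p_jq_j>0$ or $p_j+q_j=1$, and if $\pi_u$ is not an odd oscillator module of $Mp(2,\bR)$. Every module of Corollary \ref{cor-PPS}(a) comes from a reduced datum. Indeed, by the Borel--Weil theorem and induction in stages, a chain with $p_jq_j=0$ can be cut into chains of length one. The modules $\omega^\pm_{\rm odd}$ of $Mp(2,\bR)$ are the discrete series given by $[\hf]_{1,0}$ and $[\hf]_{0,1}$.

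We check that $\lambda$ and the lowest $K$-type \eqref{eq-LKT} determine the reduced datum. If $t\geq1$, then
$$\mu_1\leq\lambda_1+1-q_1,\qquad -\mu_n\leq\lambda_1+1-p_1,$$
with equality when $p_1>0$, respectively $q_1>0$. If $t=0$, then $|\mu_1|$ and $|\mu_n|$ are less than $\lambda_1+1$, and $\mu_1-\mu_n\leq1$. So the datum begins with a chain of signature $(1,0)$ exactly when $\mu_1=\lambda_1+1$, and with one of signature $(0,1)$ exactly when $\mu_n=-\lambda_1-1$. If $p_1q_1>0$, then $\mu_1-\mu_n\geq3$ and
$$(p_1,q_1)=(\lambda_1+1+\mu_n,\ \lambda_1+1-\mu_1).$$
Thus we can tell whether $t=0$, in which case $\mu$ determines $\pi_u$, and otherwise we know $\cA_1$. Deleting the coordinates of $\cA_1$ from $\mu$ and subtracting $p_1-q_1$ from the others gives the lowest $K$-type of the remaining datum. The assertion follows by induction.

It remains to count the reduced data for $\rho_\omega$. A chain of length $1$ has two possible signatures, and one of length $k\geq2$ has $k-1$. There are $1$, $2$ or $4$ choices for $\pi_u$, according as $r=0$, $r=1$ or $r\geq2$. Therefore
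$$\sum_{n\geq0}S_nx^n=\Big(1+2x+\frac{4x^2}{1-x}\Big)\Big(1-2x-\frac{x^2}{(1-x)^2}\Big)^{-1},$$
which simplifies to the stated formula.
\end{proof}

The thirteen representations for $n=2$ are listed in Table \ref{table-Mp4}.

\begin{table}[h]
\caption{Genuine unitary representations of $Mp(4,\bR)$ at $\rho_\omega=(\frac32,\frac12)$}\label{table-Mp4}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Chains & $\pi_u$ & Lowest $K$-types\\ \hline
none & $\omega^+_{\rm even},\ \omega^+_{\rm odd}$ & $(\frac12,\frac12),\ (\frac32,\frac12)$\\ \hline
none & $\omega^-_{\rm even},\ \omega^-_{\rm odd}$ & $(-\frac12,-\frac12),\ (-\frac12,-\frac32)$\\ \hline
$[\frac32]_{1,0}$ & $\omega^+_{\rm even},\ \omega^-_{\rm even}$ & $(\frac52,\frac32),\ (\frac52,\frac12)$\\ \hline
$[\frac32]_{0,1}$ & $\omega^+_{\rm even},\ \omega^-_{\rm even}$ & $(-\frac12,-\frac52),\ (-\frac32,-\frac52)$\\ \hline
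$[\frac32,\frac12]_{1,1}$ & absent & $(\frac32,-\frac32)$\\ \hline
$[\frac32]_{1,0}$, then $[\frac12]_{1,0}$ or $[\frac12]_{0,1}$ & absent & $(\frac52,\frac52),\ (\frac52,-\frac12)$\\ \hline
$[\frac32]_{0,1}$, then $[\frac12]_{1,0}$ or $[\frac12]_{0,1}$ & absent & $(\frac12,-\frac52),\ (-\frac52,-\frac52)$\\ \hline
\end{tabular}
\end{table}

\end{document}
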